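\documentclass[preprint,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\1}{\mathsf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\begin{document}

\begin{frontmatter}
\title{Unit intervals and nuclear images of cancellative commutative residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsinakis asked for a description of the unit intervals of cancellative commutative residuated lattices, or equivalently of the conuclear images of MV-algebras. P\v{r}enosil asked which residuated lattices arise from Abelian $\ell$-groups by a conucleus followed by a nucleus. We give equational answers to both questions up to embedding. The first answer is exact for algebras with the ascending chain condition and the second for conditionally complete algebras. The first also yields a McKinsey--Tarski theorem for {\L}ukasiewicz logic: the variety which takes the place of Heyting algebras has the finite embeddability property and a decidable universal theory, but no finite axiomatization. For arbitrary algebras we prove that neither question has an answer in first-order logic, or even in $\mathcal{L}_{\infty\infty}$. Moreover, the countable conuclear images of MV-algebras form a complete analytic set.
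\end{abstract}
\end{frontmatter}

\section{Introduction}

McKinsey and Tarski~\cite{MT46} identified Heyting algebras as the algebras of open elements of Boolean algebras with an interior operator. Mundici~\cite{Mun} identified MV-algebras as the intervals of Abelian lattice-ordered groups ($\ell$-groups). Both theorems represent residuated lattices as images of better understood algebras under interior and closure operators compatible with multiplication, known as conuclei and nuclei. This paper asks what the same constructions produce when the operators are unrestricted:
\begin{align*}
&\text{MV-algebra} \xrightarrow{\text{conucleus}} \;?\\
&\text{Abelian $\ell$-group} \xrightarrow{\text{conucleus}} \text{cancellative commutative residuated lattice} \xrightarrow{\text{nucleus}} \;?
\end{align*}
The middle class in the second line was identified by Montagna and Tsinakis~\cite{MT10}. By a result of Young (Fact~\ref{fact:young}), the first question is the case of the second where the nuclear image is a unit interval. In that form it was posed by Tsinakis. It motivated the paper of P\v{r}enosil~\cite{P}, which leaves it open. The second question is the Abelian case of the main question of that paper.

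Answers are known under additional hypotheses. Galatos and Tsinakis~\cite{GT} treat conuclei on $\ell$-groups with downward closed images. Fussner and Zuluaga Botero~\cite{FZ} relate GBL-algebras to those conuclei on MV-algebras which preserve products and meets. P\v{r}enosil answers the second question for finite, and more generally dually well-partially-ordered, algebras. Conuclear images of substructural logics in general are studied by Frosoni~\cite{Fro}, and term-definable conuclei on hoops in~\cite{BCD}.

\subsection*{Preliminaries}

A \emph{commutative residuated lattice (CRL)} is a lattice and a commutative monoid with unit $\1$, with an operation $\to$ such that $ab\le c \iff b\le a\to c$. It is \emph{integral} if $\1$ is its top, and \emph{integrally closed} if $a\to a=\1$ for all $a$. By a \emph{bounded} CRL we mean an integral CRL with a constant $\bot$ for its least element. Its \emph{semiring reduct} has the operations $\vee,\cdot,\bot,\1$. This reduct determines the other operations, but its subalgebras need not be closed under them.

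A \emph{conucleus} is an interior operator $\sigma$ with $\sigma(a)\sigma(b)\le\sigma(ab)$ and $\sigma(\1)=\1$. A \emph{nucleus} is a closure operator $\gamma$ with $\gamma(a)\gamma(b)\le\gamma(ab)$. Their images $\alg A_\sigma$ and $\alg A_\gamma$ are CRLs under the inherited order, with the products $ab$ and $\gamma(ab)$ respectively.

Groups are Abelian and written additively. Each Abelian $\ell$-group is a subdirect product of totally ordered groups. For $u\le0$ in an $\ell$-group $\alg G$, the MV-algebra $\Gamma(\alg G,u)$ is the interval $[u,0]$ with
\[ a\cdot b=(a+b)\vee u,\qquad a\to b=(b-a)\wedge 0. \]
Every MV-algebra has this form~\cite{Mun}. The \emph{floor} of an element $g$ in a set $A$ is the largest element of $A$ below $g$, if there is one. The conuclear images of an MV-algebra $\alg M$ are exactly the subsemirings in which each element of $\alg M$ has a floor.

We study two classes, both taken up to isomorphism. The class $\class C$ consists of the conuclear images of MV-algebras. The class $\class N$ consists of the algebras $(\alg G_\sigma)_\gamma$ for Abelian $\ell$-groups $\alg G$, that is, of the nuclear images of cancellative CRLs. If we forget the constant $\bot$, then $\class C\subseteq\class N$.

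\subsection*{Main results}

The \emph{truncation condition} is an explicit recursive set of equations (Definition~\ref{def:trunc}). It records how much of cancellativity survives in a unit interval.

\begin{thmA}[cf.\ Theorem~\ref{thm:trunc}]
A bounded CRL embeds into a conuclear image of an MV-algebra if and only if it satisfies the truncation condition. If it has no infinite ascending chains, this holds if and only if it is itself such an image.
\end{thmA}

\begin{thmB}[cf.\ Theorems~\ref{thm:fep} and \ref{thm:nfa}]
The variety defined by the truncation condition has the finite embeddability property and a decidable universal theory. It is not finitely axiomatizable.
\end{thmB}

By contrast, the subreducts of MV-algebras with both monoid operations and both lattice operations are finitely axiomatizable~\cite{AJKV}. For the second question, the relevant equations are those of P\v{r}enosil's \emph{square condition}, recalled in Section~\ref{sec:nuclear}.

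\begin{thmC}[cf.\ Theorem~\ref{thm:nuclear}]
A CRL embeds into a member of $\class N$ if and only if it is integrally closed and satisfies the square condition. If it is conditionally complete, this holds if and only if it belongs to $\class N$.
\end{thmC}

The theorems of McKinsey--Tarski and Mundici suggest that $\class C$ and $\class N$ should coincide with these two varieties. They do not, and no further axioms will repair this, even if we allow infinite conjunctions and infinite strings of quantifiers.

\begin{thmD}[cf.\ Theorem~\ref{thm:anti}]
For each infinite regular cardinal $\kappa$ there are two $\mathcal L_{\infty\kappa}$-equivalent bounded CRLs, of which one is a conuclear image of an MV-algebra and the other is not a nuclear image of any cancellative CRL.
\end{thmD}

This is the sense in which Wehrung~\cite{W2} gave a negative solution to the spectrum problem for MV-algebras. That problem does have a first-order answer for countable structures~\cite{W1}. The problem of Tsinakis has no answer of this kind even for countable chains.

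\begin{thmE}[cf.\ Theorem~\ref{thm:analytic}]
The countable chains in $\class C$ form a complete analytic set. In particular, no sentence of $\mathcal L_{\omega_1\omega}$ describes them.
\end{thmE}

\subsection*{Floors of hidden elements}

The positive results come from constructing floors, using either Dickson's lemma or completeness. The negative results rest on the following observation. A subsemiring of $\Gamma(\alg G,u)$ only compares those sums of its elements which stay above $u$, whereas a conucleus must provide floors for all sums and differences. We construct algebras in which a long sum defines a group element whose position is constrained, but not determined, by the short sums. A representation then amounts to a coherent choice of positions for many such elements.

\section{Subalgebras of conuclear images of MV-algebras}

We begin with Young's result, which is reported in~\cite{P}. Since it is unpublished, we include a proof.

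\begin{fact}\label{fact:young}
The members of $\class C$ are the intervals $[u,\1]$ of integral cancellative CRLs, viewed as images of the nuclei $x\mapsto x\vee u$.
\end{fact}

\begin{proof}
An integral cancellative CRL has the form $\alg G_\sigma$ by~\cite{MT10}, and for $u\in G_\sigma$ the map $\sigma$ restricts to a conucleus on $\Gamma(\alg G,u)$. Conversely, let $\alg A=\Gamma(\alg G,u)_\sigma$. Then $L=\{g\le0\mid g\vee u\in A\}$ is a submonoid of $\alg G$ with $L\cap[u,0]=A$. By distributivity, each $g\in G$ has the floor $g\wedge\sigma((g\wedge0)\vee u)$ in $L$. So $L$ is a conuclear image of $\alg G$.
\end{proof}

An \emph{s$\ell$-term} is built from variables using $\vee,\cdot,\1$. It expands into a join of commutative monomials. We call $s\le t$ \emph{formally valid} if each monomial of $s$ is divisible by a monomial of $t$. Such an inequality holds in the negative cone of every Abelian $\ell$-group.

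\begin{definition}\label{def:trunc}
The \emph{truncation condition} consists of the inequalities
\[ p\cdot\prod_{i=1}^n(s_i\to t_i)\le q, \]
where $p,q,s_i,t_i$ are s$\ell$-terms such that some monomial of $q$ is a variable and
\[ p\cdot\prod_{i=1}^n(t_i\vee q)\le q\cdot\prod_{i=1}^n(s_i\vee q) \]
is formally valid.
\end{definition}

For example, take $p=xz$, $q=xw\vee y$, $s_1=(x\vee v)z$ and $t_1=(x\vee v)w$. Setting $y=\bot$ gives the implication
\[ x\le v\ \ \&\ \ vz\le vw\implies xz\le xw. \]

\begin{lemma}\label{lem:sound}
If the semiring reduct of a bounded CRL $\alg A$ embeds into an MV-algebra, then $\alg A$ satisfies the truncation condition.
\end{lemma}

\begin{proof}
Let $A$ be a subsemiring of $\Gamma(\alg G,u)$ and fix values of the variables in $A$. If $\hat t$ is the value of an s$\ell$-term $t$ in $\alg G$, its value in $\alg A$ is $\hat t\vee u$. The assumption on $q$ gives $u\le\hat q$. Let $r_i$ be the value of $s_i\to t_i$ in $\alg A$. Then $r_i\le0$ and $r_i+\hat s_i\le\hat t_i\vee u$, so $r_i+(\hat s_i\vee\hat q)\le\hat t_i\vee\hat q$. Hence
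\[ \hat p+\sum r_i+\sum(\hat s_i\vee\hat q)\le\hat p+\sum(\hat t_i\vee\hat q)\le\hat q+\sum(\hat s_i\vee\hat q). \]
Now cancel the last sum and join both sides with $u$.
\end{proof}

Let $B$ be a subset of a bounded CRL containing $\bot$ and $\1$. A map on $B$ is a \emph{partial semiring homomorphism} if it preserves $\bot$, $\1$, and those binary joins and products of elements of $B$ which lie in $B$. The use of linear duality in the next lemma follows Scott's approach to cancellation axioms~\cite{Sco}.

\begin{lemma}\label{lem:sep}
Let $\alg A$ satisfy the truncation condition, let $a\nleq b$, and let $B\subseteq A$ be a finite set containing $a,b,\bot,\1$. Then there is a partial semiring homomorphism $h$ from $B$ to a finite MV-chain with $h(a)>h(b)$.
\end{lemma}

\begin{proof}
Take a variable $x_c$ for each $c\in B$, and put $x=x_a$ and $y=x_b$. Let $m_i\le t_i$, for $1\le i\le n$, list all inequalities of the forms
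\[ x_cx_d\le x_{cd},\quad x_{cd}\le x_cx_d,\quad x_c\le x_{c\vee d},\quad x_{c\vee d}\le x_c\vee x_d,\quad \1\le x_{\1} \]
with all subscripts in $B$. Each $m_i$ is a monomial, and $t_i\vee y$ has at most three monomials. If an assignment $v$ of non-positive integers satisfies $x>y$ and all the inequalities $m_i\le t_i\vee y$ in $\Z$, then $h(c)=v(x_c)\vee v(y)$ is the required map into $\Gamma(\Z,v(y))$. Suppose that there is no such $v$.

Choose a monomial $c_i$ of $t_i\vee y$ for each $i$. Over the non-positive rationals, the linear inequalities $m_i\le c_i$ then imply $x\le y$. By the Farkas lemma, there are integers $k\ge1$ and $n_i\ge0$ such that
\[ y^k\prod m_i^{n_i}\quad\text{divides}\quad x^k\prod c_i^{n_i}. \]
There are finitely many choices of the $c_i$. After scaling we may use the same $k$ for all of them, and bound all $n_i$ by some $N\ge1$. We claim that
\[ x(x\vee y)^{k-1}\prod(t_i\vee y)^{3N}\le y(x\vee y)^{k-1}\prod(m_i\vee t_i\vee y)^{3N} \]
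is formally valid. A monomial on the left has the form $x^jy^{k-j}w$, where $w$ is a monomial of $\prod(t_i\vee y)^{3N}$. If $j<k$, it also occurs on the right. Let $j=k$. For each $i$, some monomial $c_i$ of $t_i\vee y$ is selected at least $N$ times in forming $w$. Replacing $n_i$ of these selections by $m_i$, and $x^k$ by $y^k$, gives a divisor which occurs on the right.

By the claim, $\alg A$ satisfies $x(x\to x)^{k-1}\prod((m_i\vee t_i)\to t_i)^{3N}\le y$. Under the assignment $x_c\mapsto c$ this reads $a\le b$, a contradiction.
\end{proof}

To preserve residuals we must control infinitely many products at once. As in the work of Blok and van Alten~\cite{BvA}, the tool for this is Dickson's lemma.

\begin{lemma}\label{lem:fep}
If $\alg A$ satisfies the truncation condition, then each finite partial subalgebra of $\alg A$ embeds into a conuclear image of a finite MV-algebra.
\end{lemma}

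\begin{proof}
Let $B\subseteq A$ be finite and contain $\bot,\1$. For $m\in\mathbb N^B$ write $m^{\alg A}=\prod_{d\in B}d^{m(d)}$, and for a map $f$ on $B$ write $f(m)=\prod_{d\in B}f(d)^{m(d)}$. By Dickson's lemma, some $N\ge1$ bounds all coordinates of the minimal elements of the upsets $\{m\mid m^{\alg A}\le b\}$ for $b\in B$. Thus $m^{\alg A}\le b$ if and only if $(m\wedge N)^{\alg A}\le b$, the meet being taken coordinatewise.

Fix $m\le N$ and $b\in B$ with $m^{\alg A}\nleq b$. Let $c$ be the product of those $d$ with $m(d)=N$. Then $m^{\alg A}c^n\nleq b$ for all $n$. In the quotient of $\alg A$ by the congruence generated by $\langle c,\1\rangle$ we therefore still have $m^{\alg A}\nleq b$, while all these $d$ become $\1$. Apply Lemma~\ref{lem:sep} to the image of $\{l^{\alg A}\mid l\le N\}$ in this quotient. We obtain a partial semiring homomorphism $f_{m,b}$ from $B$ to a finite MV-chain with two properties, for all $l\in\mathbb N^B$ and $b'\in B$:
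\begin{align*}
l^{\alg A}\le b'&\implies f_{m,b}(l)\le f_{m,b}(l\wedge N)\le f_{m,b}(b'),\\
l\wedge N=m&\implies f_{m,b}(l)=f_{m,b}(m)>f_{m,b}(b).
\end{align*}
Together, the finitely many maps $f_{m,b}$ form a partial semiring homomorphism $f$ into a finite MV-algebra $\alg M$ such that
\[ l^{\alg A}\le b\iff f(l)\le f(b)\qquad\text{for all }l\in\mathbb N^B\text{ and }b\in B. \]
In particular, $f$ is injective.

The subsemiring generated by $f[B]$ is finite, so it is a conuclear image of $\alg M$. Each of its elements is a join of elements $f(l)$. If $a,b,a\to b\in B$, then
\[ f(l)f(a)\le f(b)\iff l^{\alg A}a\le b\iff f(l)\le f(a\to b). \]
So $f$ preserves this residual. The argument for meets is the same.
\end{proof}

\begin{theorem}\label{thm:trunc}
The following are equivalent for a bounded CRL $\alg A$:
\begin{enumerate}[(i)]
\item $\alg A$ embeds into a conuclear image of an MV-algebra,
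\item the semiring reduct of $\alg A$ embeds into an MV-algebra,
\item $\alg A$ satisfies the truncation condition.
\end{enumerate}
If $\alg A$ has no infinite ascending chains, they are also equivalent to $\alg A\in\class C$.
\end{theorem}

\begin{proof}
Conuclear images are subsemirings, so (i) implies (ii). By Lemma~\ref{lem:sound}, (ii) implies (iii). Given (iii), Lemma~\ref{lem:fep} shows that $\alg A$ embeds into an ultraproduct of conuclear images of MV-algebras. This is a conuclear image of the ultraproduct of those MV-algebras, which proves (i).

Finally, let $A$ be a subsemiring of an MV-algebra $\alg M$ and let $g\in M$. The elements of $A$ below $g$ form a non-empty set closed under joins. In the absence of infinite ascending chains it has a largest element.
\end{proof}

The \emph{G\"odel translation} $t^\sigma$ of a term $t$ prefixes $\sigma$ to every subterm. Its value in $\langle\alg M,\sigma\rangle$ at $a_1,\dots,a_n$ is the value of $t$ in $\alg M_\sigma$ at $\sigma(a_1),\dots,\sigma(a_n)$.

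\begin{theorem}\label{thm:fep}
The variety $\class V$ defined by the truncation condition has the finite embeddability property and a decidable universal theory. It satisfies $s\le t$ if and only if all (finite) MV-algebras with a conucleus satisfy $s^\sigma\le t^\sigma$.
\end{theorem}

\begin{proof}
The first and last claims follow from Lemmas~\ref{lem:sound} and~\ref{lem:fep}. The valid universal sentences are recursively enumerable because the axioms are. The invalid ones are recursively enumerable because each fails in a conuclear image of a finite MV-algebra.
\end{proof}

The next proof uses a long inconsistent cycle of comparisons, in the manner of Scott and Suppes~\cite{SS}.

\begin{theorem}\label{thm:nfa}
The variety $\class V$ is not finitely axiomatizable.
\end{theorem}

\begin{proof}
Let $n\ge5$ be odd and take indices modulo $n$. In the free Abelian group $\alg G$ on $\xi,y_1,\dots,y_n$ put $x_i=\xi+y_i+y_{i+1}$. Give each $y_i$ degree $1$ and $\xi$ degree $-1$, and order $\alg G$ totally so that elements of positive degree are negative. The elements $y_i+y_{i+1}$ are linearly independent. Comparing coefficients, we find that the only coincidences between sums of two of the letters $x_i,y_i$ are $x_i+y_{i+2}=x_{i+1}+y_i$. These $n$ values are distinct.

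Let $\alg B_n$ consist of $\bot$ and the formal commutative monomials of degree at most two in the $2n$ letters. Products of higher degree are $\bot$. Order the monomials by their values in $\alg G$, breaking ties by $x_iy_{i+2}<x_{i+1}y_i$. Multiplication is isotone, since ties occur only in degree two. So $\alg B_n$ is a finite bounded CRL.

Suppose that $\alg B_n\in\class V$, and let $x_jy_{j+2}$ be the least of the elements $x_iy_{i+2}$. Some semiring homomorphism $h$ into an MV-chain separates $x_jy_{j+2}$ from $x_{j+1}y_j$. Then no $h(x_{i+1}y_i)$ is the bottom element. In the underlying totally ordered group we get $h(x_i)+h(y_{i+2})\le h(x_{i+1})+h(y_i)$ for all $i$, strictly for $i=j$. Summing over $i$ gives a contradiction.

On the other hand, the subsemiring obtained by omitting any one letter $x_j$ embeds into an interval of the lexicographic product $\alg G\times\Z$. Send $y_i$ to $(y_i,0)$ and $x_{j+i}$ to $(x_{j+i},i)$ for $0<i<n$, and truncate at three times the largest of these elements. So each universal semiring sentence valid in MV-algebras holds in $\alg B_n$ for large $n$. By Theorem~\ref{thm:trunc}, a non-principal ultraproduct of the $\alg B_n$ lies in $\class V$, although no $\alg B_n$ does.
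\end{proof}

\section{Nuclear images of cancellative CRLs}\label{sec:nuclear}

The \emph{square condition} of~\cite{P} can be stated as follows: $m\le m_1\vee\dots\vee m_n$ for all commutative monomials with $m^n=m_1\cdots m_n$. We use two known results.

First, a commutative semilattice-ordered monoid is a nuclear image of a submonoid of an Abelian $\ell$-group closed under joins if and only if it satisfies the square condition and the implication $ax\le a\Rightarrow x\le\1$~\cite[Theorem~C]{P}. Second, in an integrally closed CRL the closure operator $\alpha(a)=(a\to\1)\to\1$ is a homomorphism onto an $\ell$-group~\cite[Section~2]{GLM}.

\begin{definition}
The \emph{blocks} of an integrally closed CRL are the fibres of $\alpha$. The CRL is \emph{blockwise complete} if each non-empty subset of a block has a join.
\end{definition}

Blocks are convex, and the block of $a$ is bounded above by $\alpha(a)$. So conditional completeness implies blockwise completeness. The extension $\tau$ in the next proof is the one used to show that quantales are injective~\cite{LBKR}.

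\begin{proposition}\label{prop:complete}
Each blockwise complete integrally closed CRL $\alg A$ with the square condition lies in $\class N$.
\end{proposition}

\begin{proof}
Write $A=\gamma[M]$, where $M$ is a submonoid of an Abelian $\ell$-group $\alg G$ closed under joins and $\gamma$ is a nucleus on $M$. Since $M-M$ is an $\ell$-subgroup, we may assume that $G=M-M$. The map $\gamma\colon M\to A$ preserves joins and sends sums to products. From $0\le\gamma(0)$ and $2\gamma(0)\le\gamma(0)$ we get $\1=\gamma(0)=0$.

For $g\in G$ let $X_g=\{\gamma(m)\mid m\in M,\ m\le g\}$. This set is closed under joins. Let $g=p-q$ with $p,q\in M$. Then $p+(\gamma(q)\to\1)\le g$, so $X_g$ contains $\gamma(p)(\gamma(q)\to\1)$. Moreover, $X_g$ is bounded above by $\gamma(q)\to\gamma(p)$. These two elements lie in the same block. Hence a cofinal part of $X_g$ lies in one block, and
\[ \tau(g)=\bigvee X_g \]
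exists in $\alg A$. The map $\tau\colon G\to A$ is isotone and extends $\gamma$. Products distribute over existing joins, so
\[ \tau(g)+\tau(h)\le\tau(g)\cdot\tau(h)\le\tau(g+h). \]

Put $\sigma(g)=g\wedge\tau(g)$, with the meet taken in $\alg G$. If $m\in M$ and $m\le g$, then $m\le\gamma(m)\le\tau(g)$. Thus $X_{\sigma(g)}=X_g$, and $\sigma$ is idempotent. By the displayed inequality and $\sigma(0)=0$, it is a conucleus. Its image $\{g\mid g\le\tau(g)\}$ contains $M$. On this image $\tau$ is a nucleus with range $A$, and $\tau(a+b)=a\cdot b$ for $a,b\in A$.
\end{proof}

The MacNeille completion need not preserve integral closure, so we use a different completion.

\begin{lemma}\label{lem:completion}
Each integrally closed CRL $\alg A$ with the square condition embeds into a blockwise complete one with the square condition.
\end{lemma}

\begin{proof}
Let $A'$ consist of the lattice ideals $X$ of $\alg A$ on which $\alpha$ attains a maximum. Let $X,Y\in A'$ attain their maxima at $x$ and $y$. The four ideals
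\[ X\cap Y,\qquad X\vee Y,\qquad {\downarrow}(XY),\qquad X\to Y=\{z\mid zX\subseteq Y\} \]
then attain maxima at $x\wedge y$, $x\vee y$, $xy$ and $\alpha(x)\to y$. For the last one, note that $X\subseteq{\downarrow}\alpha(x)$, and that $zx\in Y$ implies $\alpha(z)\le\alpha(x)\to\alpha(y)$. Thus $\alg A'$ is a CRL, and $a\mapsto{\downarrow}a$ embeds $\alg A$ into it.

Taking $Y=X$ shows that $X\to X={\downarrow}\1$. Since ideals are directed, each element of $m(X_1,\dots,X_k)$, for a monomial $m$, lies below some $m(x_1,\dots,x_k)$ with $x_i\in X_i$. So the square condition passes to $\alg A'$. Finally, $(X\to{\downarrow}\1)\to{\downarrow}\1={\downarrow}\alpha(x)$. A block of $\alg A'$ therefore consists of the ideals with a given maximum of $\alpha$, and the join of any non-empty family of these has the same maximum.
\end{proof}

\begin{theorem}\label{thm:nuclear}
The subalgebras of members of $\class N$ are precisely the integrally closed CRLs with the square condition. Those which are blockwise complete belong to $\class N$.
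\end{theorem}

\begin{proof}
Both conditions are equational and hold in $\class N$ by~\cite[Theorem~C]{P}. The rest is Proposition~\ref{prop:complete} and Lemma~\ref{lem:completion}.
\end{proof}

In particular, the square condition must also be assumed in the last embedding theorem of~\cite{P}, whose statement omits it.

\section{Nuclear images and infinitary logic}

A \emph{lax retraction} for a CRL $\alg A$ consists of an Abelian $\ell$-group $\alg H$ and isotone maps $[\,\cdot\,]\colon A\to H$ and $\tau\colon H\to A$ such that
\[ [a]+[b]\le[ab],\qquad \tau(g)\tau(h)\le\tau(g+h),\qquad \tau([a])=a. \]
Each algebra $(\alg H_\sigma)_\gamma$ has one, given by the inclusion and $\tau=\gamma\circ\sigma$.

We first construct a chain $\alg C$ with subalgebras $\alg C_1$ and $\alg C_2$. Each of them is respected by some representation of $\alg C$ as a conuclear image, but no lax retraction respects both. We then turn this diagram into a pair of algebras. That second step follows the condensate method as used by Wehrung~\cite{W2}, in a case simple enough to treat directly.

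Consider the finitely many functions
\[ k\mapsto m(3k-1)+m'(2-3k),\qquad m,m'\in\Z,\quad 0<|m|+|m'|\le32. \]
Each has at most one zero. Choose reals $k_1,k_2\in(\frac13,\frac23)$ such that $1,k_1,k_2$ are linearly independent over $\Q$ and each function has the same non-zero sign at $k_1$ and $k_2$. Choose a positive integer $N$ such that all these values exceed $112/N$ in absolute value. Put $s=51N$ and $r=2s$.

Let $\alg G=\R\times\R$ with the lexicographic order, and put
\[ u=(-4,0),\qquad z_f=(-\tfrac1{12},f)\ \text{ for }0\le f\le1,\qquad a=2z_0+z_1,\qquad a'=z_0+2z_1. \]
For $0<i<r$ let $t_i=(-\theta_i,0)$, where the $\theta_i$ are positive, $1,\theta_1,\dots,\theta_{r-1}$ are linearly independent over $\Q$, and $3N\sum\theta_i<\frac14$. Put $T_0=T_r=0$, $T_s=3Nt_s$, and $T_i=t_i$ otherwise. For $k\in\{k_1,k_2\}$ and $1\le i\le r$ put
\[
p_i=\begin{cases}a&\text{if }i\le N,\\-a'&\text{if }s<i\le s+N,\\0&\text{otherwise,}\end{cases}
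\qquad
\eta_i=\begin{cases}(0,N(3k-1))&\text{if }i=1,\\(0,N(2-3k))&\text{if }i=r,\\0&\text{otherwise,}\end{cases}
\]
and define $x_i\in G$ by
\begin{equation}\label{eq:x}
rx_i=(-1,0)+T_i-T_{i-1}-p_i-\eta_i.
\end{equation}
Then $\sum_i x_i=(-1,0)$. The first coordinate of $x_i$ is at most $-1/(2r)$ and does not depend on $k$. We call the elements $x_i,t_i,z_f$ \emph{generators}. Note that $u$ is a sum of generators.

\begin{lemma}\label{lem:congr}
Let an integer combination of generators have first coordinate $0$, and let $n_i$ be its coefficient of $x_i$. Then
\[ n_1\equiv\dots\equiv n_s\ \text{ and }\ n_{s+1}\equiv\dots\equiv n_r\pmod r,\qquad n_s\equiv n_{s+1}\pmod{34}. \]
\end{lemma}

\begin{proof}
The coefficient of each $\theta_i$ must vanish. So $(n_i-n_{i+1})/r$ is an integer for $i\ne s$, and so is $3N(n_s-n_{s+1})/r$. Here $r/(3N)=34$.
\end{proof}

\begin{lemma}\label{lem:iso}
The subsemirings of $\Gamma(\alg G,u)$ generated by the generators for $k=k_1$ and for $k=k_2$ are isomorphic, by a map which matches corresponding generators.
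\end{lemma}

\begin{proof}
Let $b,b'$ be formal sums of generators with the same first coordinate, which is at least $-4$. It suffices to show that the sign of $b-b'$ is the same for both values of $k$.

Each of $b,b'$ has at most $8r$ summands $x_i$ and at most $48$ summands $z_f$. So the coefficients $n_i$ of $b-b'$ satisfy $\sum|n_i|\le16r$. If $n_s\not\equiv n_{s+1}\pmod r$, then Lemma~\ref{lem:congr} gives $|n_i-n_{i+s}|\ge34$ for all $i\le s$. Then $\sum|n_i|\ge34s=17r$, which is impossible.

Hence $n_i=n+rm_i$ for integers $m_i$, where $n$ is an $n_i$ of least absolute value. It follows that $\sum|m_i|\le32$. By~\eqref{eq:x}, the second coordinate of $b-b'$ is
\[ c-N\bigl(m_1(3k-1)+m_r(2-3k)\bigr), \]
where $c$ does not depend on $k$ and $|c|\le2\cdot32+48=112$. If $m_1=m_r=0$, this is $c$. Otherwise its sign is that of the second term, which is the same for $k_1$ and $k_2$.
\end{proof}

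Let $\alg C$ be this semiring, with its two embeddings $\varphi_1,\varphi_2$ into $\Gamma(\alg G,u)$. For $j=1,2$ let $F_j=\Z+\Z k_j$. Let $C_j$ be the subsemiring of $\alg C$ generated by the $x_i$, the $t_i$, and those $z_f$ with $f\in F_j$. Let $\alg G_j$ be the subgroup of $\alg G$ generated by $\varphi_j[C_j]$.

\begin{lemma}\label{lem:compat}
Let $j\in\{1,2\}$.
\begin{enumerate}[(i)]
\item If $(0,f)\in G_j$, then $f\in F_j$.
\item Each $g\in[u,0]$ has a floor in $\varphi_j[C]$. If $g\in G_j$, this floor lies in $\varphi_j[C_j]$.
\end{enumerate}
Consequently $\alg C$ is a bounded CRL and $C_1,C_2$ are subalgebras of it.
\end{lemma}

\begin{proof}
(i) Write $(0,f)$ as an integer combination of generators of $C_j$. By Lemma~\ref{lem:congr}, the part $\sum n_ix_i$ is an integer combination of $\sum_{i\le r}x_i$, of $34\sum_{i\le s}x_i$, and of the $rx_i$. By~\eqref{eq:x}, the second coordinates of the first two are $0$ and $-k_j$, and those of the $rx_i$ lie in $F_j$.

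(ii) The sums of generators with first coordinate at least $-4$ form finitely many intervals $[b,b+(0,n)]$, where $b$ is a sum of elements $x_i$, elements $t_i$, and $n$ copies of $z_0$. So the floor exists, and it is either a right endpoint or $g$ itself. A right endpoint is obtained from $b$ by replacing $z_0$ with $z_1$. If $g\in G_j$ lies in the interval, then $g=b+(0,f)$ with $f\in F_j\cap[0,n]$ by (i), and $f$ is a sum of $n$ elements of $F_j\cap[0,1]$.

The last claim holds because $b\to c$ corresponds to the floor of $(\varphi_j(c)-\varphi_j(b))\wedge0$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
There are an $\ell$-group term $\mathsf g$ and elements $c_1,\dots,c_n\in C_1\cap C_2$ such that each lax retraction for $\alg C$ satisfies
\[ \tau\bigl(\mathsf g([c_1],\dots,[c_n])\bigr)\notin C_1\cap C_2. \]
\end{lemma}

\begin{proof}
Identify $C$ with $\varphi_1[C]$ and put $y=\sum x_i+a'+\sum T_i$. Its first coordinate exceeds $-\frac32$, so $a'+2y>u$. The elements $c_1,\dots,c_n$ will be $x_i,t_i,a,a',y$.

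Define $\hat T_i,\hat p_i\in H$ in the same way as $T_i,p_i$, with $[t_i],[a],[a']$ in place of $t_i,a,a'$. Put $v=[a']+\sum\hat T_i$ and
\[ w=v+\sum_{i=1}^r[x_i],\qquad w_i=v+r[x_i]+\hat T_{i-1}-\hat T_i+\hat p_i,\qquad \Delta=[y]-w. \]
After cancelling against $v$, each $w_i$ is a sum of elements of the form $[c]$. By~\eqref{eq:x}, the corresponding elements $c$ add up to $y-\eta_i\le y$. Hence $w_i\le[y]$. Likewise $\Delta\ge0$, and $y\le\tau(w)$. Direct summation gives
\[ \sum_{i=1}^r([y]-w_i)=r\Delta+N[a']-N[a],\qquad \sum_{i=1}^s([y]-w_i)=3Nh-N[a], \]
where $h=17\bigl([y]-v-2\sum_{i\le s}[x_i]\bigr)+[t_s]$. The second sum lies between $0$ and the first. Dividing by $N$, we obtain
\[ [a]\le3h\le[a']+102\Delta. \]

We now reduce the error term. Put $d=3h-[a']$ and replace $h$ by
\[ h-\bigl(((d-2\Delta)\vee0)\wedge\Delta\bigr). \]
In a totally ordered quotient of $\alg H$ there are three cases. If $d\le2\Delta$, nothing changes. If $2\Delta\le d\le3\Delta$, then $d$ becomes $6\Delta-2d\in[0,2\Delta]$. If $d\ge3\Delta$, then $d$ becomes $d-3\Delta\ge0$. Since $[a]\le[a']$, the inequality $[a]\le3h$ is preserved in each case. After $34$ iterations we reach an element $g$, given by a fixed term $\mathsf g$, with
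\[ [a]\le3g\le[a']+2\Delta. \]

From $3[z_{1/3}]\le[a]\le3g$ we get $z_{1/3}\le\tau(g)$. From $3g+2w\le[a']+2[y]\le[a'y^2]$ we get $\tau(g)^3y^2\le a'y^2$ in $\alg C$. The right-hand side equals $a'+2y$, so $3\tau(g)\le a'$ in $\alg G$. Thus $\tau(g)=z_f$ with $\frac13\le f\le\frac23$. If this element were in $C_1\cap C_2$, Lemma~\ref{lem:compat}(i) applied to $z_f-z_0$ would give $f\in F_1\cap F_2=\Z$.
\end{proof}

Fix an infinite regular cardinal $\kappa$, and call a set \emph{small} if it has fewer than $\kappa$ elements. Let $I$ and $J$ be sets which are not small.

\begin{definition}\label{def:support}
A function $f\colon I\times J\to C$ is \emph{supported} on a pair of small sets $I_0\subseteq I$ and $J_0\subseteq J$ if
\begin{enumerate}[(i)]
\item for each $i\in I_0$, it is constant on $\{i\}\times(J\setminus J_0)$ with a value in $C_1$,
\item for each $j\in J_0$, it is constant on $(I\setminus I_0)\times\{j\}$ with a value in $C_2$,
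\item it is constant on $(I\setminus I_0)\times(J\setminus J_0)$ with the value $\bot$ or $\1$.
\end{enumerate}
\end{definition}

Supports can be enlarged. So the functions which have a support form a subalgebra $\alg A(I,J)$ of $\alg C^{I\times J}$.

\begin{proposition}\label{prop:square}
$\alg A(\kappa,\kappa)\in\class C$.
\end{proposition}

\begin{proof}
Define a subalgebra $\alg M$ of $\Gamma(\alg G,u)^{\kappa\times\kappa}$ as in Definition~\ref{def:support}, with $\Gamma(\alg G_1,u)$ and $\Gamma(\alg G_2,u)$ in place of $C_1$ and $C_2$. By regularity, each element of $\alg A(\kappa,\kappa)$ or $\alg M$ is supported on $(\beta,\beta)$ for some ordinal $\beta<\kappa$. For such a support, the points $(i,j)$ in clause (i) have $i<j$, and those in clause (ii) have $i>j$.

Apply $\varphi_1$ at the coordinates with $i<j$ and $\varphi_2$ at all others. This embeds the semiring $\alg A(\kappa,\kappa)$ into $\alg M$. If $g\in M$ is supported on $(\beta,\beta)$, then by Lemma~\ref{lem:compat}(ii) its coordinatewise floor comes from a function into $C$ with the same support. So $g$ has a floor in the image.
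\end{proof}

\begin{proposition}\label{prop:oblong}
$\alg A(\kappa^+,\kappa)\notin\class N$.
\end{proposition}

\begin{proof}
Suppose that this algebra has a lax retraction. For $U\subseteq\kappa^+\times\kappa$ and $c\in C$, let $c_U$ take the value $c$ on $U$ and $\1$ elsewhere. It belongs to the algebra if $U$ is a singleton. It also does if $c\in C_1\cap C_2$ and $U$ is a row $\{i\}\times\kappa$ or a column $\kappa^+\times\{j\}$. For $U$ of these three kinds put
\[ g_U=\mathsf g\bigl([(c_1)_U],\dots,[(c_n)_U]\bigr). \]
For each point $p$, the maps $c\mapsto[c_{\{p\}}]$ and $g\mapsto\tau(g)(p)$ form a lax retraction for $\alg C$. By Lemma~\ref{lem:obstruction}, the element $\nu(p)=\tau(g_{\{p\}})(p)$ is not in $C_1\cap C_2$.

We claim that $\tau(g_U)(p)=\nu(p)$ whenever $p\in U$. Let $\chi$ take the value $\1$ at $p$ and $\bot$ elsewhere. For $c\in C_1\cap C_2$ we have $c_U\chi\le c_{\{p\}}$ and $c_{\{p\}}\chi\le c_U$, so $|[c_U]-[c_{\{p\}}]|\le-[\chi]$. Hence $g_U$ and $g_{\{p\}}$ are congruent modulo the $\ell$-ideal generated by $[\chi]$. That is, $|g_U-g_{\{p\}}|\le-m[\chi]$ for some $m\ge1$. Since $\chi$ is idempotent,
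\[ \tau(g_U)\chi=\tau(g_U)\chi^m\le\tau(g_U+m[\chi])\le\tau(g_{\{p\}}). \]
The same holds with $U$ and $\{p\}$ exchanged. Evaluating at $p$ proves the claim.

On each row and each column, $\nu$ therefore agrees with an element of the algebra. So in each column $\nu$ takes values in $C_2$ outside a small set. There are $\kappa$ columns and $\kappa^+$ rows, so some row avoids all these small sets. In that row $\nu$ takes values in $C_1$ outside a small set. Thus $\nu(p)\in C_1\cap C_2$ for some $p$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:anti}
The algebras $\alg A(\kappa,\kappa)\in\class C$ and $\alg A(\kappa^+,\kappa)\notin\class N$ are $\mathcal L_{\infty\kappa}$-equivalent. Hence no class between $\class C$ and $\class N$ is axiomatizable by a first-order theory or by a sentence of $\mathcal L_{\infty\infty}$.
\end{theorem}

\begin{proof}
The functions supported on $(I_0,J_0)$ form a subalgebra isomorphic to
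\[ \alg C^{I_0\times J_0}\times\alg C_1^{I_0}\times\alg C_2^{J_0}\times\{\bot,\1\}. \]
So a bijection between small subsets of $\kappa$ and of $\kappa^+$, together with a small set $J_0\subseteq\kappa$, induces a partial isomorphism between the two algebras. Extending these data extends the partial isomorphism. By regularity, each small set of elements has a common support, so it can be added to the domain or to the range. This is the back-and-forth criterion for $\mathcal L_{\infty\kappa}$-equivalence~\cite{Dic}. The membership claims are Propositions~\ref{prop:square} and~\ref{prop:oblong}. Finally, each sentence of $\mathcal L_{\infty\infty}$ belongs to some $\mathcal L_{\infty\kappa}$.
\end{proof}

In particular, $\alg A(\kappa^+,\kappa)$ satisfies the truncation condition, so neither $\class C$ nor $\class N$ is closed under subalgebras.

\section{Countable conuclear images of MV-algebras}

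The examples above are uncountable. We now show that countable chains can already encode infinite systems of linear inequalities. A \emph{system} $\Sigma$ is a set of inequalities
\[ a_1k_1+\dots+a_nk_n\ge c \]
in the unknowns $k_1,k_2,\dots$, where $n$, the $a_i$ and $c$ are positive integers. We construct a chain $\alg A_\Sigma$ which lies in $\class C$ if and only if $\Sigma$ has a solution in integers. All products of ordered groups in this section are lexicographic.

Let $H=\Q\times\Z$, identify $\Z$ with $\{0\}\times\Z$, and put $\delta_m=(1/m,0)$. Let
\[ D=\{-n\mid n\ge0\}\cup\{-\delta_m\mid m\ge1\}, \]
and let $D_j$ be the set of sums of $j$ elements of $D$.

\begin{lemma}\label{lem:D}
If some element of $D_j$ lies below $g\in H$, then $g$ has a floor in $D_j$.
\end{lemma}

\begin{proof}
The set $P_j$ of first coordinates of $D_j$ is compact in $\R$, being a sum of $j$ copies of $\{0\}\cup\{-1/m\mid m\ge1\}$. Each accumulation point $q$ of $P_j$ lies in $P_{j-1}$, so $(q,-n)\in D_j$ for all $n\ge0$. Let $g=(q,t)$. The first coordinates of the elements of $D_j$ below $g$ thus form the set $P_j\cap(-\infty,q]$, possibly with an isolated point removed. This set has a maximum. Second coordinates in $D_j$ are non-positive integers, so the floor exists.
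\end{proof}

Let $K$ be the free Abelian group on the unknowns, with a fixed total group order. Let $\Lambda=K\oplus H$, and write $\bar h$ for the $K$-component of $h\in\Lambda$. Let $Q\subseteq\Lambda$ be the semigroup generated by the positive elements of $H$, all $k_i$, all $\delta_m-k_i$, and the forms $\sum a_ik_i-c$ given by $\Sigma$.

A \emph{valuation} is a homomorphism $v$ from $\Lambda$ to a totally ordered group $H'\supseteq H$ which fixes $H$ and is strictly positive on $Q$. One always exists: take $H'=\Q\times\Z\times\Z$, with $H$ in the outer coordinates, and $v(k_i)=(0,1,0)$. If $\Sigma$ has a solution, then increasing its values gives a valuation with $H'=H$.

Let $J$ consist of $Q\times\{1,2,3\}$ and three further indices $*,\infty,\infty'$. Well-order $J$ so that $*$ is first and $\infty<\infty'$ are the last two elements. Let $\Xi$ be the free Abelian group on $\{\xi_j\mid j\in J\}$. Declare $\sum n_j\xi_j$ negative if $\sum n_j>0$, or if $\sum n_j=0$ and the last non-zero $n_j$ is positive. The $\xi_j$ are then negative and decrease with $j$. So the sums of at most four of them are dually well-ordered.

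Given a valuation $v$, let $\alg G_v=\Xi\times K\times K\times H'$, with $\Xi$ and $H'$ regarded as subgroups. As in additive secret sharing, we split each $h\in\Lambda$ into three \emph{shares}:
\[ h^{(1)}=(0,\bar h,0,v(h)),\qquad h^{(2)}=(0,-\bar h,\bar h,0),\qquad h^{(3)}=(0,0,-\bar h,0). \]
They are additive in $h$, and their sum is $v(h)$. For $h\in H$ they are $h,0,0$. The \emph{letters} are $\xi_\infty$, $\xi_{\infty'}$, and
\[ z_d=\xi_*+d,\qquad x_{h,i}=\xi_{h,i}+h^{(i)},\qquad y_{h,i}=\xi_{h,i}, \]
for $d\in D$, $h\in Q$ and $i\in\{1,2,3\}$. The largest letter is $z_0$. Put $u=4z_0$. The subsemiring $A_v$ of $\Gamma(\alg G_v,u)$ generated by the letters consists of $u$ and the sums of at most three letters. We call these \emph{short sums}. All of them lie strictly above $u$.

\begin{lemma}\label{lem:shares}
Let $s,t$ be formal short sums with $s-t\in H'$. Then $s-t=v(f)$ for some $f\in H\cup Q\cup-Q$ which does not depend on $v$. If a letter $z_d$ occurs in $s$, then $f\in H$.
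\end{lemma}

\begin{proof}
The letters of $s$ and $t$ can be paired so that paired letters have the same index in $J$. So $s-t$ is a sum of at most three terms, each of which is in $H$ or of the form $\pm h^{(i)}$ with $h\in Q$. Collect them as $f_1^{(1)}+f_2^{(2)}+f_3^{(3)}$, counting the terms from $H$ in $f_1$. The middle coordinates vanish, so $\bar f_1=\bar f_2=\bar f_3$, and $s-t=v(f_1)$.

If $\bar f_1=0$, then $f_1\in H$. Otherwise each $f_i$ receives a term with non-zero $K$-component. This uses up all three terms, so $f_1\in Q\cup-Q$ and no $z_d$ occurs.
\end{proof}

The first three coordinates of a letter do not involve $v$. By the lemma, the order of the short sums therefore does not depend on $v$. So the semirings $A_v$ are all isomorphic. We denote this semiring by $\alg A_\Sigma$.

\begin{proposition}\label{prop:solvable}
$\alg A_\Sigma$ is a countable bounded residuated chain. If $\Sigma$ has a solution, it is a conuclear image of an MV-chain.
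\end{proposition}

\begin{proof}
We first show that $g\in[u,0]$ has a floor in $A_v$ if it satisfies the following condition:
\begin{equation}\label{eq:star}
g-t\in H'\implies g-t\in H\quad\text{for each short sum $t$ which contains a letter $z_d$.}
\end{equation}
The elements of $A_v$ below $g$ have a largest first coordinate $\xi$. If $\xi=4\xi_*$, the floor is $u$. Otherwise, let $j$ be the coefficient of $\xi_*$ in $\xi$. The elements of $A_v$ with first coordinate $\xi$ form finitely many sets $t+D_j$, where $t$ is a short sum with $j$ copies of $z_0$. It suffices to show that the part of $t+D_j$ below $g$ is empty or has a largest element. This is clear if $j=0$. If $g-t\notin H'$, that part is empty or has the largest element $t$. In the remaining case, \eqref{eq:star} and Lemma~\ref{lem:D} apply.

For $a>b$ in $A_v$, a floor of $b-a$ is a residual $a\to b$. We check~\eqref{eq:star} for $g=b-a$. Suppose that $b-a-t\in H'$. If $b\ne u$, then $a+t$ is a short sum and Lemma~\ref{lem:shares} applies. If $b=u$, then all letters of $a+t$ have the form $z_d$, and again $b-a-t\in H$.

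If $\Sigma$ has a solution, we may take $H'=H$, and then~\eqref{eq:star} holds for every $g$.
\end{proof}

\begin{proposition}\label{prop:unsolvable}
If $\alg A_\Sigma\in\class C$, then $\Sigma$ has a solution.
\end{proposition}

\begin{proof}
Let $\varphi$ map $\alg A_\Sigma$ isomorphically onto a conuclear image of $\Gamma(\alg G,w)$. As $\alg G$ need not be totally ordered, $\varphi$ need not preserve short sums. The error is bounded by
\[ \Theta=(w-3\varphi(\xi_\infty))\vee0. \]
Indeed, if $\sum s_i\le\sum t_i$ are short sums without the letter $\xi_{\infty'}$, then
\[ \sum\varphi(s_i)\le\Bigl(\sum\varphi(t_i)\Bigr)\vee w\le\sum\varphi(t_i)+\Theta. \]
For $h,h'\in Q$ and $0\ne d\in-D$ we have the relations
\begin{gather*}
\sum_i y_{h,i}\le\sum_i x_{h,i},\qquad x_{h,i}+x_{h',i}+y_{h+h',i}=y_{h,i}+y_{h',i}+x_{h+h',i},\\
x_{d,1}+z_{-d}=y_{d,1}+z_0,\qquad x_{d,2}=y_{d,2},\qquad x_{d,3}=y_{d,3}.
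\end{gather*}
Putting $\partial h=\sum_i(\varphi(x_{h,i})-\varphi(y_{h,i}))$, we deduce that
\begin{equation}\label{eq:partial}
\partial h\ge-\Theta,\qquad |\partial(h+h')-\partial h-\partial h'|\le3\Theta,\qquad |\partial d-\varphi(z_0)+\varphi(z_{-d})|\le\Theta.
\end{equation}

Fix an unknown $k_i$. Since $\delta_m=k_i+(\delta_m-k_i)$, we have $\partial k_i\le\partial\delta_m+4\Theta$. Hence the element
\[ g_i=\varphi(z_0)-\partial k_i+5\Theta \]
lies above $\varphi(z_{-\delta_m})$ for every $m$, and so does the floor of $g_i\wedge0$. But each upper bound in $\alg A_\Sigma$ of all the letters $z_{-\delta_m}$ lies above $z_{-p}$ for some positive integer $p$. So $\varphi(z_{-p_i})\le g_i$ for some positive integer $p_i$. By~\eqref{eq:partial},
\begin{equation}\label{eq:bound}
\partial k_i\le\partial p_i+6\Theta.
\end{equation}

Choose an $\ell$-homomorphism $\pi$ from $\alg G$ to a totally ordered group such that
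\[ \pi\varphi(z_{-1}+2\xi_{\infty'})<\pi\varphi(z_0+2\xi_{\infty'}). \]
Then $\pi\varphi(z_{-1})<\pi\varphi(z_0)$. Since $z_0+2\xi_{\infty'}<3\xi_\infty$, we also have $\pi(w)<\pi\varphi(3\xi_\infty)$, whence $\pi(\Theta)=0$. By~\eqref{eq:partial}, the map $\pi\partial$ is additive and non-negative on $Q$. It extends to a homomorphism $\rho$ on $Q-Q=\Lambda$, and $\rho(1)>0$. For each inequality of $\Sigma$, \eqref{eq:bound} now gives
\[ c\,\rho(1)\le\sum a_i\rho(k_i)\le\Bigl(\sum a_ip_i\Bigr)\rho(1). \]
So the integers $p_i$ solve $\Sigma$.
\end{proof}

\begin{theorem}\label{thm:analytic}
The bounded residuated chains on $\mathbb N$ which belong to $\class C$ form a complete analytic set under Borel reductions. In particular, they are not the countably infinite models of any sentence of $\mathcal L_{\omega_1\omega}$.
\end{theorem}

\begin{proof}
A countable conuclear image of an MV-algebra is also a conuclear image of the countable MV-subalgebra which it generates. So the set is analytic.

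The trees on the positive integers which have an infinite branch form a complete analytic set~\cite[Section~27]{Kec}. Given such a tree $T$, with or without a branch, call a non-empty sequence $(s_1,\dots,s_n)$ of positive integers \emph{bad} if no $(t_1,\dots,t_n)\in T$ has $t_i\le s_i$ for all $i$. Let $\Sigma_T$ consist of the inequalities
\[ k_1/s_1+\dots+k_n/s_n\ge1 \]
for all bad sequences, with denominators cleared.

An infinite branch of $T$ solves $\Sigma_T$, since it exceeds each bad sequence in some coordinate. Conversely, let $(p_i)$ be a solution, which we may take to be positive. No initial segment of $(2^ip_i)$ is bad, because $\sum_{i=1}^n2^{-i}<1$. The nodes of $T$ bounded by this sequence therefore form an infinite finitely branching tree. By K\"onig's lemma, $T$ has an infinite branch.

By Propositions~\ref{prop:solvable} and~\ref{prop:unsolvable}, $T$ has an infinite branch if and only if $\alg A_{\Sigma_T}\in\class C$. To see that this reduction is Borel, fix one well-order of $\Lambda\times\{1,2,3\}$ and use the valuation $v(k_i)=(0,1,0)$ for all $T$. Then all $\alg A_{\Sigma_T}$ are infinite subsemirings of a single countable MV-chain, and membership of a given element in $\alg A_{\Sigma_T}$ is a Borel condition on $T$. The last claim holds because sentences of $\mathcal L_{\omega_1\omega}$ define Borel sets.
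\end{proof}

One case remains open. Proposition~\ref{prop:unsolvable} bounds infinitely many errors by the single element $\Theta$, and we have no such bound for an arbitrary nucleus. We therefore do not know whether the countable members of $\class N$ also form a complete analytic set.

\end{document}
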